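# Non-Abelian 3-Sasakian Quotients in Dimension 19 and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct infinitely many pairwise non-homeomorphic, simply connected 3-Sasakian manifolds of dimension 19 which are neither homogeneous nor toric. They form two families, with second Betti number 1 and 2. The construction uses a necessary and sufficient condition for a compact connected group to act freely on the zero set of the 3-Sasakian moment map of a sphere. The same condition shows that a free reduction of a sphere by any group of rank at least two has dimension at most 23. This determines all free reductions of dimension at least 27. For a large class of groups, including $Sp(1)\times T^s$, we obtain the sharp bound 19.

## Introduction

In 2000 Boyer, Galicki and Piccinni [BGP] reduced $S^{27}$ and $S^{31}$ by weighted actions of $Sp(1)\times U(1)$. They obtained infinite families of 3-Sasakian manifolds of dimension 11 and 15 which are neither homogeneous nor toric. (In dimension $4n-1$, *toric* means having an $n$-torus of automorphisms.) A parity obstruction ends their series in dimension 15. A similar obstruction forces $b_2\le1$ for smooth torus reductions of spheres above that dimension [BGM2].

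Infinite non-toric families were later found in dimension 7 [GWZ]. More recent examples come from isolated symplectic singularities [BBFJLS, BLSS], all of which are hyperkähler cones by a theorem of Odaka [O]. Closest to our work, Hanany, Kumaran, Liu and Schedler [HKLS] obtained three series of such singularities as $Sp(1)$-quotients, each with one member in every dimension. As far as we know, in each dimension above 15 only finitely many simply connected non-toric examples were known, and none had $b_2>1$.

Let a compact connected group $G$ act on $V=\mathbb H^N$ through $Sp(N)$. Let $\mu$ be the hyperkähler moment map vanishing at the origin, and put
$$Z=\mu^{-1}(0)\cap S^{4N-1},\qquad n=N-\dim G .$$
If $Z$ is non-empty and $G$ acts freely on it, then $\mathcal M=Z/G$ is a compact 3-Sasakian manifold of dimension $4n-1$ [BGM1]. We call it a *free reduction*. In Sections 2 and 4 we prove

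**Theorem A.** *For $s=1$ and for $s=2$ there are infinitely many pairwise non-homeomorphic free reductions of $S^{31+4s}$ by $Sp(1)\times T^s$. They are simply connected 19-manifolds with $H^2(\mathcal M,\mathbb Z)=\mathbb Z^s$, and they are neither homogeneous nor toric.*

It is natural to ask whether other groups give such families in all dimensions. In Section 3 we show that they do not. Let $\kappa(G)$ be the number of pairs $\pm\alpha$ of roots which are divisible by 2 in the character lattice of a maximal torus. This is the total rank of the direct factors $Sp(k)$ of $G$.

**Theorem B.** *Let $\mathcal M$ be a free reduction by a group $G$ of rank $r\ge2$. Then*

1. *$\dim\mathcal M\le23$;*
2. *if $\kappa(G)=0$, then $\dim\mathcal M\le15$;*
3. *if $\kappa(G)=1$, then $\dim\mathcal M\le19$, and equality requires $r\le3$.*

For tori, part 2 is due to Boyer, Galicki and Mann [BGM2], whose examples show that it is sharp. Part 3 is sharp by Theorem A. Together they show that, among groups with $\kappa\le1$, Theorem A reaches the largest possible dimension and the largest $b_2$ in that dimension. We have not decided whether dimension 23 occurs for a group with $\kappa\ge2$. Apart from that case we obtain a complete list above dimension 19.

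**Theorem C.** *The free reductions of dimension at least 27, and those of dimension 23 with $\kappa(G)\le1$, are exactly the following:*

1. *the round spheres, with $G$ trivial;*
2. *the toric manifolds of [BGM1], with $G=U(1)$ acting by non-zero, pairwise relatively prime weights;*
3. *the homogeneous spaces $SO(N)/SO(N-4)\times Sp(1)$, with $G=Sp(1)$ acting diagonally;*
4. *the links of the cones of [HKLS], with $G=Sp(1)$ and $V=\mathbb H^{N-j}\oplus S^{2j-1}\mathbb C^2$, $j=2,3,4$.*

Thus in each dimension from 27 on, at most three free reductions are neither homogeneous nor toric. The topological input for Theorem A is the following general fact, proved in Section 4.

**Theorem D.** *For every free reduction with $n\ge2$, the level set $Z$ is $(n-2)$-connected.*

In particular the manifolds of [BGP] are connected and simply connected, and the 15-dimensional ones have $H_2=\mathbb Z$. These points were left open in [BGP, §5].

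## 1. A Criterion for Free Reductions

Fix a complex structure on $V$ and write $\mu=(\mu_{\mathbb R},\mu_{\mathbb C})$, where $\mu_{\mathbb C}$ is the moment map of the complex symplectic form $\omega$. We begin with a way of producing zeros of $\mu$. The isotropy argument is known; compare [TZ, Proposition 5].

**Lemma 1.1.** *Let a compact Lie group $K$ act on $W=\mathbb H^w$ through $Sp(w)$. Let $Y$ be the set of points of $\mu_{\mathbb C}^{-1}(0)$ whose $K_{\mathbb C}$-orbit closure contains $0$. Then $\dim_{\mathbb C}Y\le w$. If $w>\dim K$, then $\mu$ vanishes at a non-zero point.*

*Proof.* We may assume $K$ connected. For a one-parameter subgroup of a fixed maximal torus, let $W_+$ be the sum of its positive weight spaces. There are finitely many such subspaces, and each is $\omega$-isotropic. By the Hilbert–Mumford criterion, $Y$ is a finite union of sets $K_{\mathbb C}\cdot C$, with $C$ a smooth locally closed subvariety of some $W_+\cap\mu_{\mathbb C}^{-1}(0)$.

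For $c\in C$, $u,u'\in T_cC$ and $\xi,\eta\in\mathfrak k_{\mathbb C}$ we have
$$\omega(u,u')=0,\qquad \omega(\xi c,u)=d\mu_{\mathbb C}^{\xi}(u)=0,\qquad \omega(\xi c,\eta c)=\pm\mu_{\mathbb C}^{[\xi,\eta]}(c)=0 .$$
So $\omega$ pulls back to zero on $K_{\mathbb C}\times C$, and $\dim Y\le w$.

If $w>\dim K$, then $\dim\mu_{\mathbb C}^{-1}(0)\ge 2w-\dim K>w$. Choose a point of $\mu_{\mathbb C}^{-1}(0)\setminus Y$. A vector of least norm in its orbit closure is non-zero and satisfies $\mu_{\mathbb R}=\mu_{\mathbb C}=0$. ∎

Let $T\subset G$ be a maximal torus, $r$ its dimension and $\Lambda$ its character lattice. Under $T$ the space $V$ splits into $N$ quaternionic lines. Their characters $\lambda_1,\dots,\lambda_N\in\Lambda$ are defined up to sign, and we call them the *weights*.

**Definition 1.2.** The *mass* of a subset $A=-A$ of $\Lambda$ is
$$m(A)=\#\{j:\lambda_j\in A\}-\#\{\text{roots of }G\text{ in }A\},$$
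where $\alpha$ and $-\alpha$ count as two roots.

Mass is additive, it may be negative, and $m(\Lambda)=n+r$. Subgroups $L\subset\Lambda$ correspond to closed subgroups $S\subset T$ by taking annihilators, and $L$ is proper exactly when $S\neq1$. Since $\dim S=r-\operatorname{rank}L$, we have
$$m(L)-\operatorname{rank}L=\dim_{\mathbb H}V^S-\dim\mathfrak g^S+\dim S. \tag{1.3}$$

**Theorem 1.4.** *Let $n\ge1$. Then $Z$ is non-empty, and $G$ acts freely on $Z$ if and only if*
$$m(L)\le\operatorname{rank}L\quad\text{for every proper subgroup }L\subset\Lambda. \tag{1.5}$$

*Proof.* Lemma 1.1 gives $Z\neq\emptyset$.

Suppose (1.5) fails for $L$, and let $S\ne1$ be its annihilator. Let $K$ be the quotient by $S$ of the centralizer of $S$ in $G$. This group acts on $V^S$, and $\dim_{\mathbb H}V^S>\dim K$ by (1.3). Lemma 1.1 gives a non-zero $v\in V^S$ at which the components of $\mu$ along $\mathfrak g^S$ vanish. The remaining components vanish because $\mu(v)$ is $S$-invariant. Hence $S$ fixes the point $v/|v|$ of $Z$.

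Conversely, suppose $v\in Z$ has isotropy group $H\neq1$. Let $S$ be a maximal torus of $H$ if $\dim H>0$, and a non-trivial cyclic subgroup otherwise. In both cases $\dim\mathfrak h^S=\dim S$, and after conjugation $S\subset T$. Since $\mu(v)=0$, the five subspaces
$$\mathfrak gv,\quad I\mathfrak gv,\quad J\mathfrak gv,\quad K\mathfrak gv,\quad v\mathbb H$$
are mutually orthogonal, where $I,J,K$ now denote the complex structures. So the $S$-module $V$ contains $((\mathfrak g/\mathfrak h)\otimes\mathbb H)\oplus\mathbb H$, the last summand being trivial. Taking invariants gives
$$\dim_{\mathbb H}V^S\ge\dim\mathfrak g^S-\dim S+1 .$$
By (1.3), condition (1.5) fails. ∎

The second half of the proof is the count known in physics as the Higgs mechanism. It is used for $Sp(1)$ in [HKLS].

## 2. 19-Dimensional Examples

The parity obstruction of [BGP] appears when one adds coordinates on which $Sp(1)$ acts. We add coordinates on which only the torus acts. For one coordinate of weight one, this is the hyperkähler modification of Dancer and Swann [DS].

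Let $s\in\{1,2\}$, let $\Gamma=\mathbb Z^s$ be the character lattice of $T^s$, and choose $a_1,\dots,a_4,b_1,\dots,b_s\in\Gamma$. Use coordinates $(u_1,\dots,u_8,w_1,\dots,w_s)$ on $V=\mathbb H^8\oplus\mathbb H^s$. An element $(g,t)$ of $G=Sp(1)\times T^s$ acts by
$$\begin{pmatrix}u_{2i-1}\\u_{2i}\end{pmatrix}\mapsto R(a_i(t))\begin{pmatrix}gu_{2i-1}\\gu_{2i}\end{pmatrix},\qquad w_k\mapsto b_k(t)\,w_k, \tag{2.1}$$
where $R:U(1)\to SO(2)$ is the standard isomorphism. Then $\Lambda=\mathbb Z\epsilon\oplus\Gamma$, the roots are $\pm2\epsilon$, and the weights are the $\epsilon\pm a_i$ and the $b_k$. We have $n=(8+s)-(3+s)=5$.

For a non-empty set $I\subset\{1,2,3,4\}$, signs $\sigma_i$, and a set $J\subset\{1,\dots,s\}$, put
$$\Gamma(I,\sigma,J)=\langle\,\sigma_ia_i-\sigma_ja_j\ (i,j\in I),\ \ b_k\ (k\in J)\,\rangle\subset\Gamma .$$

**Definition 2.2.** The data $(a,b)$ are *admissible* if

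1. $b_1,\dots,b_s$ are linearly independent;
2. whenever $|I|=3$, the elements $a_i\pm a_j$ with $i\ne j$ in $I$ generate $\Gamma$;
3. each $\Gamma(I,\sigma,J)$ either equals $\Gamma$ or has rank at least $|I|-1+|J|$.

It suffices to check condition 3 when $|I|-1+|J|\le s+1$. Indeed, at the value $s+1$ it forces $\Gamma(I,\sigma,J)=\Gamma$.

**Lemma 2.3.** *If $(a,b)$ is admissible, the action (2.1) is free on $Z$.*

*Proof.* We verify (1.5) for a proper subgroup $L$. Put $L'=L\cap\Gamma$ and $J=\{k:b_k\in L\}$. Let $I$ be the set of $i$ for which $L$ contains $\epsilon+a_i$ or $\epsilon-a_i$. Condition 1 gives $|J|\le\operatorname{rank}L'$, which settles the case $I=\emptyset$.

Let $I\ne\emptyset$. Then $\operatorname{rank}L=\operatorname{rank}L'+1$. Also $L'\neq\Gamma$, since otherwise $\epsilon\in L$ and $L=\Lambda$. Choose signs with $\epsilon+\sigma_ia_i\in L$ for $i\in I$. Then $\Gamma(I,\sigma,J)\subset L'$, so condition 3 gives
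$$|I|+|J|\le\operatorname{rank}L .$$

If $2\epsilon\notin L$, then $L$ contains only one of $\epsilon\pm a_i$ for each $i\in I$, and $m(L)=|I|+|J|$.

If $2\epsilon\in L$, then $L$ contains both, so $L'$ contains all $a_i\pm a_j$ with $i,j\in I$. Condition 2 forces $|I|\le2$. Hence $m(L)=2|I|-2+|J|\le|I|+|J|$. ∎

**Theorem 2.4.** *The following data are admissible, and so define compact 3-Sasakian manifolds of dimension 19.*

*(a) The manifolds $\mathcal M(\mathbf p;q)$. Here $s=1$, $a_i=p_i$ and $b_1=q$, where $0\le p_1<p_2<p_3<p_4$ and, for all distinct $i,j,k$ and all signs,*
$$\gcd(p_i\pm p_j,\,p_i\pm p_k)=1,\qquad \gcd(p_i\pm p_j,\,q)=1 .$$
*For example, one may take $\mathbf p=(0,1,2,3)$ and any $q$ prime to $30$.*

*(b) The manifolds $\mathcal M_k$, $k\ge1$. Here $s=2$ and*
$$a_1=(0,0),\quad a_2=(1,0),\quad a_3=(0,1),\quad a_4=(-1,-1),$$
$$b_1=(1,3),\qquad b_2=(3k,\,9k+1).$$

*Proof.* In (a), the integers $q$ and $p_i\pm p_j$ are non-zero. This gives condition 1, and condition 3 for $|I|-1+|J|=1$. The gcd hypotheses give condition 2, and condition 3 for $|I|-1+|J|=2$.

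In (b), the vectors $b_1,b_2$ form a basis of $\Gamma$. Up to sign, the vectors $a_i\pm a_j$ with $i\ne j$ are
$$(1,0),\ (0,1),\ (1,1),\ (1,-1),\ (2,1),\ (1,2).$$
None is proportional to $b_1$ or $b_2$. This proves condition 1, and condition 3 for $|I|\le2$.

If $|I|\ge3$ and $1\in I$, then $\Gamma(I,\sigma,\emptyset)$ contains two of $a_2,a_3,a_4$, so it equals $\Gamma$. For $I=\{2,3,4\}$ its index in $\Gamma$ is $|\sigma_2\sigma_3+\sigma_2\sigma_4+\sigma_3\sigma_4|$. This is 1 unless all three signs agree. In that case the subgroup is $\{(x,y):x+y\equiv0\bmod 3\}$, which has index 3 and contains neither $b_1$ nor $b_2$. Conditions 2 and 3 follow. ∎

The conditions on $\mathbf p$ in (a) are those of [BGP, Theorem D]. The locus $w_1=0$ in $\mathcal M(\mathbf p;q)$ is the 15-manifold $\mathcal M(\mathbf p)$ constructed there.

**Remark 2.5.** Setting $w=0$ in (b), and then also $u_1=0$, gives free reductions of $S^{31}$ and $S^{27}$ by $Sp(1)\times T^2$. This disagrees with Remark 4.4 and the last assertion of Theorem 3.19 in the arXiv version of [BGP]. The elements of order three found there have no fixed points on $Z$. Up to the Weyl group, their fixed space is an $\mathbb H^3$ with weights $\epsilon+a_2$, $\epsilon+a_3$, $\epsilon+a_4$. These are linearly independent, so on that space the moment map of $T$ vanishes only at the origin.

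## 3. Obstructions in Higher Dimensions

Consider a free reduction with $r\ge2$, and fix a prime $\ell$. The mass of a symmetric subset of $\Lambda/\ell\Lambda$ will mean the mass of its preimage in $\Lambda$. A *point* is a one-dimensional subspace with zero removed. For a subspace $U$ put
$$\delta(U)=m(U)-\dim U .$$
If $U$ has codimension $c$, its complement has mass $n+c-\delta(U)$. By (1.5), every hyperplane has mass at most $r$, so its complement has mass at least $n$.

The next lemma adapts the argument behind the Griesmer bound for linear codes [Gr]. That argument remains valid in the presence of negative masses, and this is what allows arbitrary non-abelian groups.

**Lemma 3.1.** *Let $U\subset\Lambda/\ell\Lambda$ have codimension $c\ge2$.*

1. *There is a subspace $U'\supset U$ of codimension $c-1$ with $\delta(U')\ge\delta(U)$.*
2. *We have $\delta(U)\le2-n/\ell$. If $c=2$ and equality holds, every hyperplane containing $U$ has mass $r$.*

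*Proof.* There are $(\ell^c-1)/(\ell-1)$ hyperplanes containing $U$. A vector outside $U$ lies outside exactly $\ell^{c-1}$ of them. Adding the masses of their complements gives
$$\ell^{c-1}\bigl(n+c-\delta(U)\bigr)\ \ge\ n\,\frac{\ell^c-1}{\ell-1}. \tag{3.2}$$
In particular the complement of $U$ has positive mass. It is the disjoint union of the sets $U'\setminus U$, where $U'\supset U$ has codimension $c-1$. One of these sets has mass at least 1, which proves part 1.

For $c=2$, part 2 is (3.2) together with its equality case. For $c>2$, apply part 1 until the codimension is 2. ∎

*Proof of Theorem B, parts 1 and 2.* Since $\langle\alpha,\alpha^\vee\rangle=2$, no root lies in $3\Lambda$. So $\delta(0)\ge0$ for $\ell=3$, and Lemma 3.1 gives $n\le6$. If $\kappa(G)=0$, then $\delta(0)\ge0$ for $\ell=2$ as well, and $n\le4$. ∎

For part 3, assume $\kappa(G)=1$ and $n\ge5$. Let $\pm\alpha=\pm2\epsilon$ be the roots in $2\Lambda$. Then $\Lambda=\mathbb Z\epsilon\oplus\Lambda'$ with $\Lambda'=\ker\alpha^\vee$. The Weyl group preserves $\{\pm\alpha\}$, so all other roots lie in $\Lambda'$.

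Write weights as $a\epsilon+\lambda'$, and call a weight *axial* if $\lambda'=0$. We use three facts.

- There are at most three axial weights, by (1.5) for $L=\mathbb Z\epsilon$.
- If $a\epsilon+\lambda'$ is a weight, then so are $(a-2)\epsilon+\lambda',\dots,-a\epsilon+\lambda'$ when $a>0$, by the representation theory of $\mathfrak{sl}_2$.
- The non-axial weights with $a\ne0$ come in pairs $\pm a\epsilon+\lambda'$, whose members agree modulo 2.

Call a point of $\Lambda/2\Lambda$ *odd* or *even* according to the parity of $a$. No root reduces to an odd point.

**Lemma 3.3.** *For $\ell=2$ we have $\delta(U)\le-1$ in codimension at least 2, and $\delta(U)\le-2$ in codimension at least 3. Moreover $r\le3$.*

*Proof.* The first bound follows from Lemma 3.1. If the second failed, the same lemma would give a subspace $U$ of codimension 3 with $\delta(U)=-1$. Its complement has mass $n+4\ge9$ and consists of seven cosets. One coset has mass at least 2. Adjoining it gives a subspace of codimension 2 with $\delta\ge0$, a contradiction.

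Suppose $r\ge4$. Since $\delta(0)\ge-2$, the second bound shows that every point has mass at most 1. So every weight with $a$ odd is axial. The complement of the hyperplane $\{a\text{ even}\}$ then has mass at most $3<n$, which is impossible. ∎

**Lemma 3.4.** *Under the same assumptions, $n\neq6$.*

*Proof.* Suppose $n=6$. For $\ell=3$, Lemma 3.1 gives $\delta(0)=0$, so no weight lies in $3\Lambda$. Let $H\subset\Lambda/3\Lambda$ be the hyperplane $a\equiv0$.

*Case $r=2$.* The equality case of Lemma 3.1 gives $m(H)=2$. The weights in $H$ with $a\neq0$ are non-axial, so they come in pairs. Thus $m(\Lambda')$ is even, and (1.5) gives $m(\Lambda')\le0$.

We claim that $\Lambda'$ contains no weight. This is clear if $\Lambda'$ contains no root. Otherwise $\Lambda'$ is generated by a root, because that root is not divisible by 2. A weight in $\Lambda'$ would then force $0$ to be a weight, contradicting (1.5) for $L=0$.

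It follows that all $N=6+\dim G\ge10$ weights have $a$ odd. One of the two odd points of $\Lambda/2\Lambda$ has mass at least 5. The hyperplane it spans has mass at least $3>r$, a contradiction.

*Case $r=3$.* First work modulo 3. By Lemma 3.1, each point has mass at most 1, and each hyperplane through a point of mass 1 has mass 3. The four points of such a hyperplane therefore have masses $1,1,1,0$. Some point has mass 1, since the total is 9, and every other point shares a hyperplane with it. So all points have mass 0 or 1, and every hyperplane has mass 0 or 3. In particular,
$$\text{the complement of }H\text{ has mass }6\text{ or }9. \tag{3.5}$$

Now work modulo 2. By Lemma 3.3, no weight lies in $2\Lambda$ and each point has mass at most 2. The seven points have total mass 11. The three points of any hyperplane have total mass at most 5.

The four odd points have total mass at least 6, and those other than $\epsilon$ have mass 0 or 2. Hence three odd points have mass 2. Their pairwise sums are the three even points, which therefore have mass at most 1. Since the total is 11, every odd point has mass 2 and every even point has mass 1.

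So there are exactly eight weights with $a$ odd, and they all have $a=\pm1$. Indeed, a non-axial one with $|a|\ge3$ would give a point of mass at least 4, and an axial one would make $3\epsilon$ a weight.

Let $\nu$ be the number of weights with $a$ even and prime to 3. They are non-axial, so $\nu$ is even. The complement of $H$ has mass $8+\nu-2$, and (3.5) forces $\nu=0$. Thus no weight has $a=2$, and every weight with $a$ even lies in $\Lambda'$. Then $m(\Lambda')$ equals the total mass of the even points, which is 3. This contradicts (1.5), since $\Lambda'$ has rank 2. ∎

Lemmas 3.3 and 3.4 complete the proof of Theorem B.

*Proof of Theorem C.* By Theorem B, the group $G$ has rank at most one. In rank one, $\Lambda=\mathbb Z$, and (1.5) says that no weight is zero and that $m(k\mathbb Z)\le1$ for all $k\ge2$. For $U(1)$ this is case 2. The group $SO(3)$ is excluded, since all its representations have a zero weight.

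For $Sp(1)$, the absence of zero weights means that $V$ is a sum of modules $S^{2j-1}\mathbb C^2$, with weights $1,3,\dots,2j-1$. The remaining condition is that each odd $k\ge3$ divides at most one weight. Taking $k=3$ shows that at most one summand has $j\ge2$, and that $j\le4$. The representations in cases 3 and 4 satisfy the condition for every $k$. ∎

If a disconnected compact group acts freely on $Z$, then so does its identity component. Disconnected groups therefore add only finite quotients of these manifolds.

## 4. Topology and Symmetries of the Quotients

Given a free reduction, put $X=\mu_{\mathbb C}^{-1}(0)$ and let $Y\subset X$ be as in Lemma 1.1.

We recall the Kempf–Ness theorem [KN]. Each closed $G_{\mathbb C}$-orbit meets $\mu_{\mathbb R}^{-1}(0)$ in a single $G$-orbit. At a point of this intersection, the isotropy group in $G_{\mathbb C}$ is the complexification of that in $G$.

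So the non-zero closed orbits in $X$ are free. Having maximal dimension, they do not lie in the boundary of another orbit. Hence all orbits in $X\setminus Y$ are closed and free, and
$$X\setminus Y\cong G_{\mathbb C}\times_G(Z\times\mathbb R_+)\simeq Z. \tag{4.1}$$
Moreover $d\mu_{\mathbb C}$ is surjective along $X\setminus Y$. Thus $X$ is a complete intersection of $\dim G$ quadrics, of dimension $N+n$. It is smooth outside the closed cone $Y$, which has dimension at most $N$.

*Proof of Theorem D.* We use the quasi-projective Lefschetz theorem [GM, Part II, §§1.2, 5.1]: if $P$ is a smooth locally closed subvariety of projective space, of pure dimension $d$, and $E$ is a generic linear subspace of codimension $c\le d$, then the inclusion $P\cap E\to P$ is $(d-c)$-connected.

Take $P=\mathbb P(X\setminus Y)\subset\mathbb{CP}^{2N-1}$ and $c=N$. A generic $E\cong\mathbb{CP}^{N-1}$ misses $\mathbb P(Y)$. So $P\cap E$ is a smooth projective complete intersection of dimension $n-1$. Its inclusion in $P$ is $(n-1)$-connected. Its inclusion in $\mathbb{CP}^{2N-1}$ is also $(n-1)$-connected, by the classical Lefschetz theorem.

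It follows that $P\to\mathbb{CP}^{2N-1}$ is $(n-1)$-connected. The same then holds for the map of $\mathbb C^*$-bundles $X\setminus Y\to\mathbb C^{2N}\setminus\{0\}$. By (4.1), $Z$ is $(n-2)$-connected. ∎

Since $G$ is connected, $\mathcal M$ is simply connected for $n\ge3$, and $\pi_2(\mathcal M)=\pi_1(G)$ for $n\ge4$. This gives the statements about the manifolds of [BGP] made in the introduction.

From now on $\mathcal M$ is one of the manifolds of Theorem 2.4.

**Proposition 4.2.** *The manifold $\mathcal M$ is simply connected, $H^2(\mathcal M,\mathbb Z)=\Gamma$, and the cup product embeds $S^2\Gamma\otimes\mathbb Q$ in $H^4(\mathcal M,\mathbb Q)$. The first rational Pontryagin class of $\mathcal M$ is*
$$4\sum_{i=1}^4a_i^2+2\sum_{k=1}^sb_k^2\ \in\ S^2\Gamma. \tag{4.3}$$

*Proof.* The homotopy fibre of the classifying map $\mathcal M\to BG$ is $Z$, which is 3-connected. So $H^j(BG)\to H^j(\mathcal M)$ is bijective for $j\le3$ and injective for $j=4$. This gives the first assertions.

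The normal bundle of $Z$ in $V$ is $\mathbb R\oplus\mathfrak g^{\oplus3}$, and the vertical bundle of $Z\to\mathcal M$ is $\mathfrak g$. Hence
$$T\mathcal M\oplus\mathbb R\oplus(Z\times_G\mathfrak g)^{\oplus4}\cong Z\times_GV .$$
The first rational Pontryagin class is therefore
$$2\sum_j\lambda_j^2-4\sum_{\alpha>0}\alpha^2=2\sum_i\bigl((\epsilon+a_i)^2+(\epsilon-a_i)^2\bigr)+2\sum_kb_k^2-16\epsilon^2,$$
which equals (4.3). ∎

**Proposition 4.4.** *The Lie algebra $\mathfrak{aut}(\mathcal M)$ of 3-Sasakian automorphisms has dimension at most 4. In particular $\mathcal M$ is neither toric nor homogeneous.*

*Proof.* An element of $\mathfrak{aut}(\mathcal M)$ is determined by its complex moment map on the cone $C(\mathcal M)=(X\setminus Y)/G_{\mathbb C}$. This is an invariant holomorphic function on $X\setminus Y$, homogeneous of degree 2.

The complete intersection $X$ is smooth outside $Y$, and $Y$ has codimension at least 5. So $X$ is normal and the function extends to $X$. By homogeneity it is the restriction of a quadratic polynomial on $V$. After averaging, that polynomial is $G$-invariant.

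Each of the four summands $\mathbb H^2$ and each of the $s$ summands $\mathbb H$ in (2.1) carries exactly one invariant quadratic polynomial, up to scale. There are no mixed invariants, because $a_i\neq\pm a_j$ for $i\ne j$ and the $b_k$ are independent. So the invariants form a space of dimension $4+s$. It contains the $s$ independent components of $\mu_{\mathbb C}$ along $T^s$, which vanish on $X$. Thus $\dim\mathfrak{aut}(\mathcal M)\le4$, and $\mathcal M$ is not toric.

By a theorem of Tanno (see [BG]), the isometry algebra of a compact 3-Sasakian manifold of non-constant curvature is $\mathfrak{aut}(\mathcal M)\oplus\mathfrak{sp}(1)$. This applies because $b_2(\mathcal M)>0$. The isometry group has dimension at most 7, so it is not transitive. ∎

*Proof of Theorem A.* By Theorem 2.4 and Propositions 4.2 and 4.4, it remains to distinguish homeomorphism types. Rational Pontryagin classes are topological invariants [N]. So the symmetric tensor (4.3), taken up to $GL(\Gamma)$, is a topological invariant of $\mathcal M$, and so is its determinant.

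For $\mathcal M(\mathbf p;q)$ the determinant is $4|\mathbf p|^2+2q^2$, which is unbounded as $q$ varies. For $\mathcal M_k$ the tensor has matrix $A+2b_2b_2^{t}$, where $A$ is positive definite and independent of $k$. Its determinant is $(1+2b_2^{t}A^{-1}b_2)\det A$, which tends to infinity with $k$. Each family therefore contains infinitely many homeomorphism types. ∎
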